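\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\cE}{\mathcal E}
\allowdisplaybreaks

\title[Spectral edge behavior without monotonicity]{Spectral edge behavior for Jacobi and Verblunsky coefficients without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spectral density at the top of the essential spectrum for decaying perturbations of the free Jacobi matrix. For eventually monotone coefficients, its logarithm is given by a WKB formula of Kreimer--Last--Simon and Lukic. We prove versions of this formula, pointwise and in mean, which assume neither monotonicity nor any condition on the subordinate solution.

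For perturbations of order $n^{-\beta}$, $0<\beta<2$, given by a sum of powers and an arbitrary remainder $O(n^{-\sigma})$, we find the optimal power in the error. The error is always logarithmic pointwise if and only if $\sigma\ge 1+\beta/2$, and in mean if and only if $\sigma\ge 2(1+\beta)/3$. The leading asymptotics of the measure itself requires only the leading asymptotics of the coefficients. We also give an application to the unit circle.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on $\mathbb R$ with compact infinite support, let $p_n$ be its orthonormal polynomials, and let $a_n>0$, $b_n\in\mathbb R$ be its Jacobi parameters. With the conventions $a_0=1$ and $p_{-1}=0$, the sequence $u_n=p_{n-1}(z)$, called the Dirichlet solution, satisfies
\begin{equation}\label{rec}
a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}=zu_n,\qquad n\ge1.
\end{equation}
The left side defines the Jacobi matrix $J$. Throughout the paper $a_n\to1$ and $b_n\to0$, so the essential spectrum of $J$ is $[-2,2]$. We write $d\mu=f(x)\,dx+d\mu_{\mathrm s}$. If the parameters have bounded variation, then on $(-2,2)$ the singular part vanishes and $f$ is continuous and positive \cite{DN}, \cite[Theorem 1.1]{KLS}.

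Our subject is the behavior of $f(x)$ as $x\nearrow2$. For half-line Schr\"odinger operators with positive, slowly decaying potentials, the exponential smallness of the spectral function at the edge goes back to Yafaev \cite{Y}. Kreimer--Last--Simon \cite{KLS} treated Jacobi matrices with one sequence of parameters increasing and the other constant. Lukic \cite[Theorem 2]{L} extended their result to sequences which are both nondecreasing for $n\ge N_0$ and not both eventually constant. Assuming that the Dirichlet solution at $x=2$ is not subordinate, he proved
\begin{equation}\label{lukic}
\Bigl|\log f(x)+2\sum_{n=N_0}^{L}\arccosh\frac{x-b_n}{2a_n}\Bigr|\le 2h(x)+O(1),
\end{equation}
where $L=\max\{n: b_n+2a_n\le x\}$ and
\[
e^{h(x)}=L\,(b_{L+2}-b_{L+1}+a_{L+2}-a_{L+1})^{-1}(2-x)^{1/2}.
\]
From this he derived an expansion of $\log f$ up to $O(\log(2-x))$ for perturbations which are sums of powers with leading order $n^{-\beta}$ \cite[Theorem 3]{L}. The remainder allowed there is $o(n^{-1-\beta})$, which is small enough to preserve monotonicity.

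Monotonicity is used in \cite{KLS,L} on both sides of the turning point $L$. We remove it and determine how rough the coefficients can be. Put
\[
s_n=a_{n-1}+a_n,\qquad E_n=b_n+s_n,\qquad \zeta_n(z)=\frac{z-b_n}{s_n}.
\]
We regard $E_n$ as the local position of the edge. Let $\gamma(\zeta)=\log|\zeta+\sqrt{\zeta^2-1}|\ge0$ be the Green function of $\mathbb C\setminus[-1,1]$. It vanishes on $[-1,1]$ and equals $\arccosh\zeta$ for $\zeta\ge1$. Define
\[
\gamma_n(z)=\gamma(\zeta_n(z)),\qquad g(x)=\sum_{n=1}^\infty\gamma_n(x).
\]
The sum is locally finite on $(-2,2)$. For a fixed integer $N_0\ge0$, the first turning point and the part of $g$ beyond it are
\[
N(x)=\max\{n\ge N_0: E_j\le x\text{ for }N_0<j\le n\},\qquad g^+(x)=\sum_{n>N(x)}\gamma_n(x).
\]

To state the error terms, we separate the parameters into a slowly varying part and a remainder. An \emph{envelope} is a triple of real sequences $(\hat a_n,\hat b_n,\omega_n)$ such that $0<\omega_n\to0$ and
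\[
|a_{n-1}-\hat a_n|+|a_n-\hat a_n|+|b_n-\hat b_n|\le\omega_n .
\]
One possible choice is
\begin{equation}\label{canonical}
\hat a_n=a_n,\qquad \hat b_n=b_n,\qquad \omega_n=|a_n-a_{n-1}|+n^{-3}.
\end{equation}
Given an envelope, let
\begin{gather*}
\hat E_n=\hat b_n+2\hat a_n,\qquad d_n=2|\hat a_{n+1}-\hat a_n|+|\hat b_{n+1}-\hat b_n|+|\omega_{n+1}-\omega_n|,\\
w_n(z)=|z-\hat E_n|+\omega_n,\qquad v_n(z)=\log\Bigl(1+\frac{d_n}{\min(w_n(z),w_{n+1}(z))}\Bigr),
\end{gather*}
and define
\[
\cE_2(x)=\sum_{n=1}^\infty\Bigl(v_n(x)+\frac{\omega_n^2}{w_n(x)^{3/2}}\Bigr),\qquad
\cE_1(x)=\cE_2(x)+\sum_{n:\ \hat E_n>x}\frac{\omega_n}{w_n(x)^{1/2}}.
\]
Constants $c,C>0$ may depend on $J$, $N_0$ and the envelope.

The first theorem applies to all parameters of bounded variation, since for these the envelope \eqref{canonical} satisfies its hypothesis.

\begin{thm}\label{T1}
If $\sum(d_n+\omega_n)<\infty$, then for all $x<2$ close to $2$,
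\begin{equation}\label{pointwise}
-C\cE_1(x)\le\log f(x)+2g(x)\le4g^+(x)+C\cE_1(x).
\end{equation}
If, in addition, $E_n$ or $\hat E_n+\omega_n$ is nondecreasing for $n>N_0$, then
\[
|\log f(x)+2g(x)|\le C\cE_1(x).
\]
\end{thm}

In the monotone case this gives \eqref{lukic}, with an unspecified constant in place of the factor $2$ in front of $h$, and without the assumption on subordinacy (see Lemma~\ref{Lmono}).

In general there are many turning points, and the term $g^+$ allows for resonances between them. Our main theorem shows that averaging in $x$ removes this term and makes the error quadratic in the remainder. Write
\[
I_\delta=[2-2\delta,2-\delta],\qquad I_\delta^*=[2-4\delta,2-\delta/2].
\]

\begin{thm}\label{T2}
\begin{enumerate}[(a)]
\item Assume that
\begin{equation}\label{sign}
a_{n-1}+b_n+a_n\le2\qquad\text{for all large }n.
\end{equation}
Then, for every envelope and all small $\delta>0$,
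\begin{equation}\label{mean}
\int_{I_\delta}|\log f(x)+2g(x)|\,dx\le C\int_{I_\delta^*}\cE_2(x)\,dx.
\end{equation}
\item This is false without \eqref{sign}, even when $a_n\equiv1$.
\end{enumerate}
\end{thm}

\begin{remark}
\begin{enumerate}[(a)]
\item The right side of \eqref{mean} is finite when $\sum(d_n+\omega_n^2)<\infty$. The parameters themselves need not have bounded variation.
\item Suppose that $2-E_n\asymp n^{-\beta}$ and that the increments of $a_n,b_n$ are $O(n^{-1-\beta})$, as for $a_n=1$, $b_n=-n^{-\beta}(2+\sin(K\log n))$. Take $\hat a_n=a_n$, $\hat b_n=b_n$, $\omega_n=Cn^{-1-\beta}$. The $n$th term of $\cE_2$ is $O(\omega_n/w_n)$. Its mean over $I^*_\delta$ is $O(\omega_n/(n^{-\beta}+\delta))$, with an extra factor $|\log\delta|$ when $n^{-\beta}\asymp\delta$. Thus $\log f=-2g+O(\log\delta)$ in mean, and all the barriers contribute to $g$.
\end{enumerate}
\end{remark}

Both error terms are sharp for polynomially decaying perturbations. Let
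\begin{equation}\label{powers}
\hat a_n=1-\sum_{j=1}^rc_jn^{-\tau_j},\qquad \hat b_n=-\sum_{j=1}^rc_j'n^{-\tau_j},
\end{equation}
where $\beta=\tau_1<\dots<\tau_r$ and $0<\beta<2$. The coefficients are real, subject only to $C_1:=2c_1+c_1'>0$. We consider
\begin{equation}\label{rough}
a_n=\hat a_n+O(n^{-\sigma}),\qquad b_n=\hat b_n+O(n^{-\sigma}),\qquad\sigma>\beta,
\end{equation}
and denote
\begin{equation}\label{Q1}
Q_1=C_1^{1/\beta}\,\frac{\sqrt\pi\,\Gamma(\frac1\beta-\frac12)}{\Gamma(\frac1\beta)},\qquad\kappa_1=\frac1\beta-\frac12.
\end{equation}

\begin{thm}\label{T3}
Assume \eqref{powers}, \eqref{rough}, and write $M=\delta^{-1/\beta}$. The following hold as $\delta\searrow0$.
\begin{enumerate}[(a)]
\item If $\sigma>1$, then
\[
|\log f(2-\delta)+2g(2-\delta)|=O(M^{1+\beta/2-\sigma}+\log M).
\]
\item If $\sigma>1/2$, then
\[
\frac1\delta\int_{I_\delta}|\log f+2g|\,dx=O(M^{1+\beta-3\sigma/2}+\log M).
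\]
\item If $\sigma\ge1+\beta/2$, then
\begin{equation}\label{expansion}
\log f(2-\delta)=-\sum_{i=1}^IQ_i\delta^{-\kappa_i}+O(\log\delta),
\end{equation}
where $Q_i$ and $\kappa_1>\dots>\kappa_I>0$ depend only on \eqref{powers}, and $Q_1,\kappa_1$ are given by \eqref{Q1}.
\item Whenever the exponent of $M$ in (a) or (b) is positive, there is an example with $a_n\equiv1$, $b_n=-n^{-\beta}+O(n^{-\sigma})$ for which the left side is at least a positive multiple of that power along a sequence $\delta\to0$. In the example for (a), the conclusion of (c) also fails.
\end{enumerate}
\end{thm}

Thus the formula $\log f=-2g+O(\log(2-x))$ holds for all remainders $O(n^{-\sigma})$ exactly when
\[
\sigma\ge1+\frac\beta2\quad\text{(pointwise)},\qquad\qquad\sigma\ge\frac{2(1+\beta)}3\quad\text{(in mean)}.
\]
For $\beta\le1/2$ the second range includes remainders which are not summable. Part (c) replaces the remainder $o(n^{-1-\beta})$ of \cite[Theorem 3(b)]{L} by the optimal power, and removes the hypothesis $\mu(\{2\})=0$.

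For the measure of an interval at the edge, the leading term needs no rate at all. Here $\sim$ means that the ratio tends to $1$.

\begin{thm}\label{T4}
If $2-a_{n-1}-b_n-a_n\sim C_1n^{-\beta}$ with $C_1>0$ and $0<\beta<2$, then
\[
\log\mu((2-\delta,2))\sim-Q_1\delta^{-\kappa_1},\qquad\delta\searrow0.
\]
\end{thm}

Finally, consider a measure $W(\theta)\frac{d\theta}{2\pi}+d\nu_{\mathrm s}$ on the unit circle with real Verblunsky coefficients $\alpha_n$. The following extends \cite[Theorem 5(b)]{L}, where $D_1>0$ and the remainder is $o(n^{-1-\tau_1})$.

\begin{thm}\label{T5}
Let $\alpha_n=-\sum_{j=1}^rD_jn^{-\tau_j}+O(n^{-1-\tau_1})$, with $0<\tau_1<\dots<\tau_r$, $\tau_1<1$ and $D_1\ne0$. As $\theta\to0$, $\log W(\theta)$ is a finite linear combination of negative powers of $|\theta|$, up to $O(\log|\theta|)$. Its leading term is
\[
-|D_1|^{1/\tau_1}\frac{\sqrt\pi\,\Gamma(\frac1{2\tau_1}-\frac12)}{\Gamma(\frac1{2\tau_1})}\Bigl|\frac\theta2\Bigr|^{1-1/\tau_1}.
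\]
\end{thm}

As in \cite{KLS,L}, we pass from solutions to the density by Carmona's formula \cite{C}. Theorem~\ref{T2} also draws on the use of harmonic functions to bound logarithmic integrals by square sums, developed in \cite{DK,K,D,KaS}, and on the semicontinuity argument of \cite{KS}. To reach the edge, we prove such a bound uniformly at every scale and apply it on a Whitney decomposition of the oscillatory region. A convexity argument of Carleman type around the point $2$ then gives the opposite inequality.

\section{Jacobi matrices without monotonicity}

This section contains the proofs of Theorems~\ref{T1} and~\ref{T2}. Fix $k>N_0$ so large that $|a_{n-1}-1|,|b_n|,\omega_n\le10^{-2}$ for $n\ge k$ and, if \eqref{sign} holds, $E_n\le2$ for $n\ge k$. Consecutive polynomials have no common zeros, so we may also require $p_{k-1}(2)\ne0$. We work in the disk $|z-2|\le1/2$ and often use $|E_n-\hat E_n|\le\omega_n$.

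For a solution of \eqref{rec}, let
\[
Y_n=\begin{pmatrix}Y_{n,1}\\Y_{n,2}\end{pmatrix}=\sqrt{a_{n-1}}\begin{pmatrix}u_n+u_{n-1}\\u_n-u_{n-1}\end{pmatrix}.
\]
Unless stated otherwise, $u$ is the Dirichlet solution. The recurrence becomes $Y_{n+1}=T_nY_n$, where
\[
T_n=\frac1{\sqrt{1-t_n^2}}\begin{pmatrix}\zeta_n+t_n&\zeta_n+1\\\zeta_n-1&\zeta_n-t_n\end{pmatrix},\qquad t_n=\frac{a_n-a_{n-1}}{s_n},\qquad\det T_n=1.
\]
Besides the Euclidean norm $|Y|$, we use $\|Y\|_\rho^2=\rho|Y_1|^2+\rho^{-1}|Y_2|^2$ and the associated operator norms. For $n\ge k$ put
\[
\rho_n=\Bigl(\frac{w_n}{|z-\hat b_n+2\hat a_n|}\Bigr)^{1/2}\asymp\sqrt{w_n},\qquad\eta_n=\frac{\omega_n}{\sqrt{w_n}}.
\]
Writing $\zeta=\cosh(\gamma+i\vartheta)$, one obtains
\begin{equation}\label{green}
2\sinh^2\gamma(\zeta)=|\zeta|^2-1+|\zeta^2-1|,\qquad\sinh\frac{\gamma(\zeta)}2\ge\Re\sqrt{\frac{\zeta-1}2}.
\end{equation}

We start with an upper bound for a single step.

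\begin{lemma}\label{Lstep}
Let $n\ge k$.
\begin{enumerate}[(a)]
\item $|\log(\rho_{n+1}/\rho_n)|\le Cv_n$ and $\log\|T_n^{\pm1}\|_{\rho_n}\le\gamma_n+C\eta_n$.
\item If $|\arg(z-E_n)|\le\theta<\pi$, then
\[
\log\|T_n^{\pm1}\|_{\rho_n}\le\gamma_n+\frac C{\pi-\theta}\,\omega_n^2w_n^{-3/2}.
\]
\item If $x$ is real and $\hat E_n-x\le K\omega_n$ with $K\ge0$, then
\[
\log\|T_n^{\pm1}(x)\|_{\rho_n}\le\gamma_n+C(K+1)\,\omega_n^2w_n^{-3/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\log(w_{n+1}/w_n)|\le v_n$, and the logarithm of the denominator in $\rho_n$ changes by $O(d_n)=O(v_n)$. This proves the first claim.

Since $\det T_n=1$, the matrices $T_n^{\pm1}$ have the same norm $e^\lambda$, and their squared Hilbert--Schmidt norm is $2+4\sinh^2\lambda$. Computing the latter with \eqref{green} gives
\[
(1-t_n^2)\sinh^2\lambda=\sinh^2\gamma_n+t_n^2+\tfrac14\bigl(\rho_n|\zeta_n+1|-\rho_n^{-1}|\zeta_n-1|\bigr)^2.
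\]
Both $s_n\rho_n^2|\zeta_n+1|$ and $s_n|\zeta_n-1|$ equal $w_n+O(\omega_n)$, and $t_n=O(\omega_n)$. Hence
\[
0\le\lambda^2-\gamma_n^2\le\sinh^2\lambda-\sinh^2\gamma_n\le C\eta_n^2,
\]
so $\lambda\le\gamma_n+C\eta_n^2/(\gamma_n+\eta_n)$. This gives (a).

Since $w_n\le|z-E_n|+2\omega_n$, either $|z-E_n|\ge w_n/2$ or $\omega_n\ge w_n/4$. Under the hypothesis of (b), \eqref{green} therefore yields $\gamma_n+\eta_n\ge c(\pi-\theta)\sqrt{w_n}$, which proves (b). In (c), if $x>E_n$ we use (b). Otherwise $w_n\le(K+2)\omega_n$ and we use (a).
\end{proof}

Telescoping from $w_k\asymp1$ shows that
\begin{equation}\label{logw}
|\log w_n(z)|\le C+\sum_{j\ge k}v_j(z),\qquad n\ge k.
\end{equation}
Letting $n\to\infty$, we get $|\log(2-x)|\le C\cE_2(x)$ for $x<2$ close to $2$. Thus bounded terms, powers of $2-x$, and passages between $|\cdot|$ and $\|\cdot\|_{\rho_n}$ all cost $O(\cE_2)$ on the logarithmic scale. In particular, parts (a) and (c) of Lemma~\ref{Lstep} give, for every nonzero solution,
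\begin{equation}\label{twosided}
\Bigl|\log\frac{|Y_n(x)|}{|Y_m(x)|}\Bigr|\le\sum_{j=m}^{n-1}\gamma_j(x)+C\cE_1(x),\qquad k\le m\le n.
\end{equation}

Lower bounds will come from the quadratic forms
\begin{align*}
F_n(\phi)&=\Im\bigl(e^{i\phi}\,\overline{Y_{n,1}}\,Y_{n,2}\bigr)\\
&=a_{n-1}\bigl[2\cos\phi\,\Im(u_n\bar u_{n-1})+\sin\phi\,(|u_n|^2-|u_{n-1}|^2)\bigr].
\end{align*}
The next lemma requires no regularity of the coefficients. For real $z$ and $\phi=\pi/2$ it is a version of Wojtkowski's inequality for matrices with nonnegative entries \cite{W}.

\begin{lemma}\label{Lcone}
Let $0<\phi\le\pi/2$ and $\lambda\ge0$, and suppose that
\[
\sinh^2\lambda\le\Psi_n(\phi):=(|\zeta_n|^2-1)\sin^2\phi+\Im\zeta_n\,\sin2\phi.
\]
Then $F_{n+1}(\phi)\ge e^{2\lambda}F_n(\phi)$ for every solution. In particular, for real $x\ge E_n$ we have $F_{n+1}(\pi/2)\ge e^{2\gamma_n}F_n(\pi/2)$.
\end{lemma}

\begin{proof}
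Put $\xi_\pm=u_{n\pm1}\sin\phi+iu_n\cos\phi$. Then
\[
F_n\sin\phi=a_{n-1}(|u_n|^2-|\xi_-|^2),\qquad F_{n+1}\sin\phi=a_n(|\xi_+|^2-|u_n|^2).
\]
By \eqref{rec}, $a_n\xi_++a_{n-1}\xi_-=s_n(\zeta_n\sin\phi+i\cos\phi)u_n$. The Cauchy--Schwarz inequality gives
\[
s_n^2(1+\Psi_n)|u_n|^2\le(a_n+e^{-2\lambda}a_{n-1})(a_n|\xi_+|^2+e^{2\lambda}a_{n-1}|\xi_-|^2).
\]
On the other hand,
\[
(a_n+e^{-2\lambda}a_{n-1})(a_n+e^{2\lambda}a_{n-1})=s_n^2+4a_na_{n-1}\sinh^2\lambda\le s_n^2(1+\Psi_n).
\]
Hence $(a_n+e^{2\lambda}a_{n-1})|u_n|^2\le a_n|\xi_+|^2+e^{2\lambda}a_{n-1}|\xi_-|^2$, which is the claim.
\end{proof}

We now estimate the Dirichlet solution before the first turning point. Call $(n,x)$ \emph{admissible} if $n>k$ and $E_j\le x$ for $k<j\le n$; here $x>2$ is allowed. Put $G_n=\sum_{j=k+1}^n\gamma_j$. Like \cite[Proposition 2.2]{L}, the proof uses the solution which vanishes at $n+1$. Monotonicity in $x$ will take care of the subordinate case.

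\begin{prop}\label{Pbarrier}
Assume \eqref{sign}. For admissible $(n,x)$ with $n$ large and $x$ close to $2$,
\[
|p_n(x)|\ge c\,|x-2|\,e^{G_n(x)}-C.
\]
\end{prop}

\begin{proof}
Let $\varphi,\psi$ be the solutions with $\varphi_k=\psi_{k+1}=0$ and $\varphi_{k+1}=\psi_k=1$. Then
\begin{equation}\label{factor}
p_n=p_{k-1}\,\varphi_{n+1}\,(R-r_n),\qquad R=\frac{p_k}{p_{k-1}},\quad r_n=-\frac{\psi_{n+1}}{\varphi_{n+1}}.
\end{equation}
Write the recurrence as
\begin{equation}\label{div}
a_j(u_{j+1}-u_j)-a_{j-1}(u_j-u_{j-1})=(x-E_j)u_j.
\end{equation}
For admissible $(n,x)$, induction gives $a_j(\varphi_{j+1}-\varphi_j)\ge a_k$ for $k\le j\le n$. This and Lemma~\ref{Lcone} show that
\begin{equation}\label{phi}
\varphi_{n+1}\ge c(n-k),\qquad\varphi_{n+1}\ge ce^{G_n}.
\end{equation}
The solution $\psi+r_n\varphi$ equals $1$ at $k$ and $0$ at $n+1$. By backward induction in \eqref{div}, it is monotone between these indices. Its value at $m+1$ is $(r_n-r_m)\varphi_{m+1}$, so
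\begin{equation}\label{cauchy}
0\le r_n(x)-r_m(x)\le1/\varphi_{m+1}(x),\qquad k<m\le n.
\end{equation}
Thus $r_n(2)$ increases to a limit $r_\infty$. Since each $r_m$ is continuous at $2$, \eqref{phi} and \eqref{cauchy} also show that $r_n(x)\to r_\infty$ as $(n,x)\to(\infty,2)$ through admissible pairs. If $R(2)\ne r_\infty$, the claim follows from \eqref{factor} and \eqref{phi}.

Suppose that $R(2)=r_\infty$. Let $J'$ be the restriction of $J$ to $\{k+1,\dots,n\}$. Then $\varphi_{n+1}$ is a positive multiple of $\det(x-J')$, and $r_n/a_k$ is the first diagonal entry of $(x-J')^{-1}$. By \eqref{phi}, the half-line of admissible $x$ lies above the spectrum of $J'$. On this half-line $\varphi_{n+1}$ therefore increases and $r_n$ decreases. Also $R'(2)>0$ by the Christoffel--Darboux formula. For $x\ge2$ we obtain $R(x)-r_n(x)\ge c(x-2)$. For $x<2$, using \eqref{cauchy} at $2$,
\[
r_n(x)-R(x)\ge c(2-x)-(r_\infty-r_n(2))\ge c(2-x)-1/\varphi_{n+1}(x).
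\]
In both cases \eqref{factor} and \eqref{phi} complete the proof.
\end{proof}

Two facts connect solutions with $\mu$. The first is Carmona's formula \cite[Theorem 1.2]{KLS}:
\begin{equation}\label{carmona}
d\mu_n:=\frac{dx}{\pi(a_n^2p_n^2+p_{n-1}^2)}\to d\mu\quad\text{weakly}.
\end{equation}
The density of $\mu_n$ is comparable to $|Y_{n+1}|^{-2}$. The second follows from $\int|Y_n|^2d\mu\le C$ and Jensen's inequality: for every interval $K$ and every $n$,
\begin{equation}\label{jensen}
\frac1{|K|}\int_K\log_+(f|Y_n|^2)\,dx\le\log\Bigl(1+\frac C{|K|}\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
The parameters have bounded variation, so $f$ is continuous. Fix $x=2-\delta$. For large $n$, on a neighborhood of $x$ we have $\gamma_j=0$ and $w_j\asymp\delta$ for $j\ge n$, and $\sum_{j\ge n}(v_j+\eta_j)\le1$. By Lemma~\ref{Lstep}(a), $\log(|Y_m|/|Y_n|)=O(\log\delta)$ on this neighborhood for all $m\ge n$. Hence \eqref{carmona} gives
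\begin{equation}\label{fY}
\log f(x)=-2\log|Y_n(x)|+O(\log\delta)\qquad\text{for all large }n.
\end{equation}
The first inequality in \eqref{pointwise} now follows from \eqref{twosided} with $m=k$. So does the second if $N(x)$ stays bounded, because then $g=g^++O(1)$.

Otherwise $N=N(x)\to\infty$, condition \eqref{sign} holds, and $(N,x)$ is admissible. We claim that
\[
\log|Y_{N+1}(x)|\ge G_N(x)-C\cE_1(x).
\]
If $\delta e^{G_N}$ exceeds a large constant, this follows from Proposition~\ref{Pbarrier}. If not, then $G_N=O(\cE_1)$ and it follows from \eqref{twosided}. Since $G_N=g-g^++O(1)$, another use of \eqref{twosided} gives $\log|Y_n|\ge g-2g^+-C\cE_1$ for $n>N$. With \eqref{fY}, this proves \eqref{pointwise}.

If $E_n$ is nondecreasing for $n>N_0$, then $g^+=O(1)$. If $\hat E_n+\omega_n$ is, then $\hat E_n+\omega_n>x$ for $n>N(x)$. For such $n\ge k$, $\gamma_n(x)>0$ forces $w_n\le2\omega_n$, and then $\gamma_n\le C\sqrt{\omega_n}\le C\omega_n^2w_n^{-3/2}$. Thus $g^+=O(\cE_2)$.
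\end{proof}

The following lemma justifies the comparison with \eqref{lukic} made in the introduction.

\begin{lemma}\label{Lmono}
Let $a_n,b_n$ be nondecreasing for $n\ge N_0$ and not both eventually constant. Then $g$ differs from the sum in \eqref{lukic} by $O(1)$, and $\cE_1=O(h)$ for the envelope \eqref{canonical}.
\end{lemma}

\begin{proof}
The first claim follows from
\[
\frac{x-b_n}{2a_n}\le\zeta_n(x)\le\frac{x-b_{n-1}}{2a_{n-1}},\qquad n>N_0.
\]
For the second, let $\epsilon=\min((L+1)^{-3},\hat E_{L+2}-\hat E_{L+1})$. We may assume $\epsilon>0$, as otherwise $h=\infty$. Since $\hat E_{L+2}-\hat E_{L+1}\le2-x$, we have $|\log\epsilon|=O(h)$.

Put $y_n=|x-\hat E_n|+\epsilon$ and $D_n=\hat E_{n+1}-\hat E_{n-1}$. For $n>N_0$ we have $y_n\le2w_n$, $d_n\le2D_n+3n^{-4}$ and $\omega_n\le D_n+n^{-3}$. The contribution of $n$ to $\cE_1$ is at most $v_n+2\eta_n$, hence at most a constant times
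\[
\log\Bigl(1+\frac{D_n}{\min(y_{n-1},y_n,y_{n+1})}\Bigr)+\frac{n^{-4}}{\epsilon+n^{-3}}+n^{-3/2}.
\]
For $n\ne L,L+1$ the logarithm equals $|\log(y_{n+1}/y_{n-1})|$, which telescopes on each side of $L$. The total is $O(|\log\epsilon|)$.
\end{proof}

We turn to estimates in mean. The basic one concerns a block of indices on which the local edge stays about $\Delta$ above the energy. Its constant does not depend on $\Delta$ or on the length of the block.

\begin{prop}\label{Pblock}
There is $\epsilon\in(0,1/10)$ with the following property. Let $B=\{m,\dots,m'-1\}$ with $m\ge k$, let $|x_0-2|\le1/4$ and $0<\Delta\le\epsilon$, and suppose that
\[
|\hat E_n-x_0-\Delta|\le\epsilon\Delta,\quad\omega_n\le\epsilon\Delta\quad(n\in B),\qquad\sum_{n=m}^{m'-2}d_n\le\epsilon\Delta.
\]
Then $T_B=T_{m'-1}\cdots T_m$ satisfies
\[
\int_{x_0-\epsilon\Delta}^{x_0+\epsilon\Delta}\log\|T_B(x)\|_{\sqrt\Delta}\,dx\le C\Delta A,\qquad A=1+\Delta^{-3/2}\sum_{n\in B}\omega_n^2.
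\]
\end{prop}

\begin{proof}
Let $\Omega=\{z=x+iy:|z-x_0|<2\epsilon\Delta,\ y>0\}$ and $\rho=\sqrt\Delta$. In this proof we use the solution with $Y_m=(\rho^{-1/2},i\rho^{1/2})^{\mathsf T}$, for which $F_m(\phi)=\cos\phi$. We first show that
\begin{equation}\label{blocklower}
\log\|Y_{m'}(z)\|_\rho\ge\sum_{n\in B}\gamma_n(z)-CA,\qquad z\in\Omega.
\end{equation}

The function $\Psi_n$ is a constant plus a sinusoid in $2\phi$, and it vanishes at $0$. By \eqref{green} and the identity $|\zeta^2-1|^2=(1-|\zeta|^2)^2+4(\Im\zeta)^2$, its maximum is $\sinh^2\gamma_n$. Thus
\begin{equation}\label{Psi}
\Psi_n(\phi)=\sinh^2\gamma_n\Bigl(1-\frac{\sin^2(\phi-\phi_n)}{\sin^2\phi_n}\Bigr),
\end{equation}
where the maximum point $\phi_n\in(0,\pi/4)$ is given by
\[
\tan2\phi_n=\frac{2\Im\zeta_n}{1-|\zeta_n|^2}=\frac y{E_n-x-|E_n-z|^2/(2s_n)}.
\]
Define $\hat\phi_n$ by the last expression with $\hat E_n,2\hat a_n$ in place of $E_n,s_n$. Both denominators are $\Delta(1+O(\epsilon))$. For small $\epsilon$, all $\phi_n,\hat\phi_n$ therefore lie in $[0.45y/\Delta,\,0.55y/\Delta]$, and
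\begin{equation}\label{angles}
|\phi_n-\hat\phi_n|\le Cy\omega_n/\Delta^2,\qquad|\hat\phi_{n+1}-\hat\phi_n|\le Cyd_n/\Delta^2
\end{equation}
for indices in $B$.

By \eqref{Psi} and Lemma~\ref{Lcone} with $\lambda=0$, we have $F_n(\phi)\ge\cos\phi>0$ for $m\le n\le m'$ and $0\le\phi\le0.9y/\Delta$; the case $\phi=0$ follows by continuity. As $F_n''=-F_n$, these functions are positive and concave on that interval. Hence $|F_n'/F_n|\le3\Delta/y$ on $[0.45y/\Delta,\,0.55y/\Delta]$, and \eqref{angles} gives
\[
\log F_{n+1}(\hat\phi_{n+1})\ge\log F_{n+1}(\hat\phi_n)-Cd_n/\Delta,\qquad m\le n\le m'-2.
\]
Next, $q_n=|\sin(\hat\phi_n-\phi_n)|/\sin\phi_n$ satisfies $q_n\le\min(1,C\omega_n/\Delta)$. By \eqref{Psi} and convexity of $\sinh$, Lemma~\ref{Lcone} applies at $\hat\phi_n$ with $\lambda=\gamma_n(1-q_n^2)$. Since $\gamma_n\le C\sqrt\Delta$,
\[
\log F_{n+1}(\hat\phi_n)\ge\log F_n(\hat\phi_n)+2\gamma_n-C\Delta^{-3/2}\omega_n^2,\qquad n\in B.
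\]
Summing these inequalities and using $F_{m'}(\phi)\le\|Y_{m'}\|_\rho^2$ proves \eqref{blocklower}.

Consider the polynomial $P(z)=\rho^{1/2}Y_{m',1}-i\rho^{-1/2}Y_{m',2}$. We have $|P|^2=\|Y_{m'}\|_\rho^2+2F_{m'}(0)$, so
\[
\|Y_{m'}\|_\rho^2\le|P|^2\le2\|Y_{m'}\|_\rho^2\quad\text{on }\overline\Omega.
\]
By \eqref{blocklower}, $H=\log|P|-\sum_{n\in B}\gamma_n+CA$ is nonnegative and harmonic in $\Omega$, and it is continuous on $\overline\Omega$. On the diameter, $\gamma_n=0$ and $T_B$ is real. There $\|Y_{m'}\|_\rho$ is the Hilbert--Schmidt norm of $T_B$ with respect to $\|\cdot\|_\rho$, so $H\ge\log\|T_B\|_\rho$.

At $z_0=x_0+i\epsilon\Delta$ we have $w_n\asymp\Delta$ and $\pi-\arg(z_0-E_n)\ge c$. Lemma~\ref{Lstep}(a),(b) gives $H(z_0)\le CA$. By scaling, the harmonic measure of $\Omega$ at $z_0$ has density at least $c/\Delta$ on $[x_0-\epsilon\Delta,x_0+\epsilon\Delta]$. The integral of $H$ over this interval is thus at most $C\Delta H(z_0)$.
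\end{proof}

We next cover the oscillatory region by such blocks. The total variation of the envelope serves as the spatial coordinate, because $\hat E_n$ is a Lipschitz function of it.

\begin{prop}\label{Pupper}
Assume \eqref{sign}. For all small $\delta$ and all $n\ge k$,
\[
\int_{I_\delta^*}\bigl(\log|Y_{n+1}(x)|-g(x)\bigr)_+\,dx\le C\int_{I_\delta^*}\cE_2(x)\,dx.
\]
\end{prop}

\begin{proof}
Let $\epsilon$ be as in Proposition~\ref{Pblock}, and put $\lambda_j=\sum_{k\le i<j}d_i$ for $k\le j\le n$. Consider the squares $S\times K$, where $K$ is a half-open dyadic subinterval of $I_\delta^*$ and $S=[l|K|,(l+1)|K|)$ for an integer $l\ge0$. Call a square \emph{good} if it contains a point $(\lambda_j,x_0)$ such that
\begin{equation}\label{good}
\max(\omega_j,|K|)\le\epsilon\Delta/2,\qquad\text{where }\Delta=\hat E_j-x_0.
\end{equation}
The maximal good squares are disjoint. For each of them, fix such a point and let $B=\{i\in[k,n]:\lambda_i\in S\}$.

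By \eqref{sign}, $\Delta\le4\delta+\omega_j$, so $\Delta\le5\delta$. Hence $|K|<|I_\delta^*|$ and the square has a parent. The parent is not good, so $|K|>\epsilon\Delta/4$. For $i\in B$,
\[
|\hat E_i-\hat E_j|+|\omega_i-\omega_j|\le|\lambda_i-\lambda_j|\le\epsilon\Delta/2.
\]
Thus Proposition~\ref{Pblock} applies, and $\Delta/2\le w_i(x)\le2\Delta$ for $i\in B$, $x\in K$. We obtain
\begin{equation}\label{square}
\int_K\log\|T_B\|_{\sqrt\Delta}\,dx\le C\int_K\Bigl(1+\sum_{i\in B}\omega_i^2w_i(x)^{-3/2}\Bigr)dx.
\end{equation}

Fix $x$, and let $\mathcal B(x)$ be the family of disjoint blocks $B$ coming from maximal good squares with $x\in K$. If $B=\{m,\dots,m'-1\}$ is neither the first nor the last of them, then $S\subset[\lambda_{m-1},\lambda_{m'}]$, so $\sum_{i=m-1}^{m'-1}d_i\ge\epsilon\Delta/4$. For each of these $i$, $\min(w_i,w_{i+1})\le2\Delta$. Subadditivity of $\log(1+t)$ gives $\sum_{i=m-1}^{m'-1}v_i(x)\ge\log(1+\epsilon/8)$. Each index occurs in at most two such sums, and therefore
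\begin{equation}\label{count}
\#\mathcal B(x)\le C\cE_2(x).
\end{equation}

An index $j\in[k,n]$ outside all blocks of $\mathcal B(x)$ satisfies $\hat E_j-x<2\omega_j/\epsilon$, since otherwise all small squares containing $(\lambda_j,x)$ would be good. Lemma~\ref{Lstep}(c) applies to these indices. On a block, $\rho_i\asymp\sqrt\Delta$. Multiplying the norms and using Lemma~\ref{Lstep}(a), \eqref{logw} and \eqref{count}, we get
\[
\log|Y_{n+1}(x)|\le g(x)+C\cE_2(x)+\sum_{B\in\mathcal B(x)}\log\|T_B(x)\|_{\sqrt\Delta}.
\]
The terms of the last sum are nonnegative. Integrating and using \eqref{square} and \eqref{count} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
Let $\mathcal A=\delta^{-1}\int_{I_\delta^*}\cE_2\,dx$. We may assume $\mathcal A<\infty$. Recall that $|\log\delta|\le C\mathcal A$.

We first bound the negative part of $\log f+2g$. The function $\Phi(t)=\log_+(1/t)$ is convex and nonincreasing, and $g$ is continuous. For a closed interval $K\subset I_\delta$, \eqref{carmona} and Jensen's inequality give
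\[
|K|\,\Phi\Bigl(\frac1{|K|}\int_Ke^{2g}d\mu\Bigr)\le\liminf_{n\to\infty}\int_K\Phi\Bigl(e^{2g}\frac{d\mu_n}{dx}\Bigr)dx.
\]
Sum this over a dyadic partition of $I_\delta$ and let the mesh tend to zero. By differentiation of measures, Fatou's lemma and Proposition~\ref{Pupper},
\begin{equation}\label{negative}
\int_{I_\delta}(\log f+2g)_-\,dx=\int_{I_\delta}\Phi(e^{2g}f)\,dx\le C\delta\mathcal A.
\end{equation}

For the positive part, consider $U=\log|p_n|-G_n$. Fix $n$ so large that $G_n=g+O(1)$ on $I_\delta^*$ and, by Proposition~\ref{Pbarrier},
\begin{equation}\label{outside}
U(x)\ge-C\mathcal A,\qquad2+\delta/2\le x\le2+4\delta.
\end{equation}
This is possible because $G_n\to\infty$ uniformly on the latter interval. Use the coordinates
\[
z=2+re^{i\theta},\qquad r=\tfrac12\delta e^t,\qquad0\le t\le\log8,\quad|\theta|<\pi.
\]
The zeros of $p_n$ are real, so by \eqref{sign} and \eqref{outside}, $U$ is harmonic on this slit annulus. It is even in $\theta$.

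For $j\ge k$, the inequality $E_j\le2$ implies $|\arg(z-E_j)|\le|\theta|$ and $|z-E_j|\ge|2-r-E_j|$. The latter gives $w_j(2-r)\le3w_j(z)$. By Lemma~\ref{Lstep}(a),(b) and \eqref{logw},
\begin{equation}\label{sector}
U(2+re^{i\theta})\le\frac{C\cE_2(2-r)}{\pi-|\theta|}.
\end{equation}
Let $\nu=\pi/\log8$ and
\[
\Lambda(\theta)=\int_0^{\log8}U\sin^2(\nu t)\,dt,\qquad\Lambda_0(\theta)=\int_0^{\log8}U\,dt.
\]
Since $U_{\theta\theta}=-U_{tt}$, two integrations by parts give $\Lambda''=4\nu^2\Lambda-2\nu^2\Lambda_0$. As $\Lambda'(0)=0$,
\[
\Lambda(\theta)=\Lambda(0)\cosh2\nu\theta-\nu\int_0^\theta\sinh(2\nu(\theta-s))\,\Lambda_0(s)\,ds,\qquad0\le\theta<\pi.
\]
Here $\Lambda(0)\ge-C\mathcal A$ by \eqref{outside}, and $\Lambda_0(s)\le C\mathcal A/(\pi-s)$ by \eqref{sector}. The kernel lies between $0$ and $C(\pi-s)$, so $\Lambda(\theta)\ge-C\mathcal A$. Since $U$ is bounded above, Fatou's lemma extends this to $\theta=\pi$, which corresponds to the interval $I_\delta^*$.

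On that interval $dt\asymp dx/\delta$, and $\int_{I_\delta^*}U_+\,dx\le C\delta\mathcal A$ by Proposition~\ref{Pupper}. Since $\sin^2(\nu t)\ge3/4$ on $I_\delta$, the bound $\Lambda(\pi)\ge-C\mathcal A$ gives $\int_{I_\delta}U_-\,dx\le C\delta\mathcal A$. Finally,
\[
(\log f+2g)_+\le\log_+(fp_n^2)+2U_-+C.
\]
By \eqref{jensen}, the integral of the right side over $I_\delta$ is at most $C\delta\mathcal A$. Together with \eqref{negative}, this proves \eqref{mean}.
\end{proof}

For the examples, we note that when $a_n\equiv1$, adding $q$ to $b_n$ replaces $T_n$ by
\begin{equation}\label{kick}
T_n(I+q\mathsf N),\qquad\mathsf N=\frac12\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}(b)]
We choose integers $\ell_j\ge3$ and numbers $q_j$ inductively, with $0<|q_j|<\Delta_j:=2-2\cos(\pi/\ell_j)$. Divide $\mathbb N$ into consecutive blocks $B_j$ of length $\ell_j\lceil|q_j|^{-3/2}\rceil$. On $B_j$ put
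\[
a_n=\hat a_n=1,\qquad b_n=\Delta_j+q_j\cos(2\pi n/\ell_j),\qquad\hat b_n=\Delta_j,\qquad\omega_n=|q_j|.
\]
Then $g=0$ on $[0,2)$. Let $\delta_j=q_j^2$.

Suppose that the earlier blocks and $\ell_j$ have been chosen; constants below may depend on them. For $x=2$ and $q_j=0$, each $T_n$ on $B_j$ is, in a suitable fixed basis, a rotation by $\pi/\ell_j$. By \eqref{kick}, for $x\in I_{\delta_j}$ the product over one period is $-(I+q_jH+O(q_j^2))$. Here $H$ is the sum of the conjugates of $\mathsf N$ by successive rotations, weighted by $\cos(2\pi n/\ell_j)$. In this sum the antisymmetric part of $\mathsf N$ cancels. Its symmetric part is traceless and nonzero, and each conjugation turns it by $2\pi/\ell_j$. Hence $H$ is symmetric, traceless and nonzero.

Choose the sign of $q_j$ so that the Dirichlet solution at $x=2$ enters $B_j$ with a nonzero component along the expanding eigenvector of $I+q_jH$. The spectral projections of $H+O(q_j)$ converge to those of $H$. So for small $q_j$, at the end of the block $\log|Y_n|\ge c|q_j|^{-1/2}$ on $I_{\delta_j}$. By \eqref{jensen}, the mean of $|\log f|$ over $I_{\delta_j}$ is at least $c|q_j|^{-1/2}$.

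On $I^*_{\delta_j}$, we have $w_n\ge\max(\Delta_i,\delta_j/2)$ for $n\in B_i$. The blocks with $i\le j$ thus contribute $O(\log(1/|q_j|))$ to $\cE_2$. The later ones contribute at most an absolute constant times
\[
\sum_{i>j}\bigl(\Delta_i\delta_j^{-1}+\ell_i|q_i|^{1/2}\delta_j^{-3/2}\bigr).
\]
This is at most $1$ for every $j$ if each $\ell_i$, and then $1/|q_i|$, is taken large enough. Taking each $q_j$ small also makes the ratio of the two integrals in \eqref{mean} exceed $j$ at $\delta=\delta_j$.
\end{proof}

\section{Polynomially decaying Jacobi perturbations with rough remainders}

Here we prove Theorems~\ref{T3} and~\ref{T4}. Write $x=2-\delta$ and $M=\delta^{-1/\beta}$. Under \eqref{powers} and \eqref{rough} we may assume $\sigma\le1+\beta$. Then \eqref{powers} and $\omega_n=Cn^{-\sigma}$ form an envelope with $d_n=O(n^{-1-\beta})$. We extend $\hat a,\hat b,\hat E$ to real arguments by \eqref{powers}.

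\begin{lemma}\label{Lsums}
If $\sigma>1/2$, then $\cE_2(x)=O(M^{1+\beta-3\sigma/2}+\log M)$. If $\sigma>1$, then $\sum_{n\ge k}\eta_n(x)$ and $\cE_1(x)$ are $O(M^{1+\beta/2-\sigma}+\log M)$.
\end{lemma}

\begin{proof}
Let $t_*\asymp M$ be the large solution of $\hat E(t_*)=x$. Since $\hat E'(t)\asymp t^{-1-\beta}$ for large $t$,
\[
w_n(x)\asymp\begin{cases}n^{-\beta},&n\le t_*/2,\\
M^{-1-\beta}|n-t_*|+M^{-\sigma},&t_*/2<n<2t_*,\\
M^{-\beta},&n\ge2t_*.\end{cases}
\]
Up to constants, the sums over the three ranges are bounded as follows:
\[
\begin{array}{c|ccc}
&n\le t_*/2&t_*/2<n<2t_*&n\ge2t_*\\\hline
v_n&\log M&\log M&1\\
\omega_n^2w_n^{-3/2}&\sum_{n\le t_*}n^{3\beta/2-2\sigma}&M^{1+\beta-3\sigma/2}&M^{1+3\beta/2-2\sigma}\\
\eta_n&\sum_{n\le t_*}n^{\beta/2-\sigma}&M^{1+\beta/2-\sigma}&M^{1+\beta/2-\sigma}
\end{array}
\]
It remains to note that $\sigma>\beta$ implies $\frac32\beta-2\sigma<\beta-\frac32\sigma<\frac12\beta-\sigma$.
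\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(a),(b)]
Because $\sigma>\beta$, condition \eqref{sign} holds and $\hat E_n+\omega_n$ is eventually increasing. Apply Theorem~\ref{T1} with $N_0$ large, Theorem~\ref{T2}(a), and Lemma~\ref{Lsums}.
\end{proof}

Part (c) reduces to expanding the WKB sum for \eqref{powers}. Under the sign conditions of \cite{L}, this is done in Section 3 of that paper. We give a short argument which covers all signs.

\begin{proof}[Proof of Theorem~\ref{T3}(c)]
Put $\hat\zeta(t)=(x-\hat b(t))/(2\hat a(t))$. Then $|\zeta_n-\hat\zeta(n)|\le C\omega_n$. The square root behavior of $\gamma$ at $1$ gives $|\gamma_n-\gamma(\hat\zeta(n))|\le C\eta_n$. For $x$ near $2$, $\hat\zeta$ is decreasing on a fixed half-line $[t_0,\infty)$. By (a) and Lemma~\ref{Lsums},
\[
\log f(x)=-2\int_{t_0}^{t_*}\gamma(\hat\zeta(t))\,dt+O(\log\delta).
\]
Change the variable to $V=2-\hat E(t)\in[\delta,V_0]$, where $V_0$ is small if $t_0$ is large. By the implicit function theorem, $t$ equals $(C_1/V)^{1/\beta}$ times an analytic function of the variables $V^{\tau_j/\beta-1}$, $j\ge2$, with value $1$ at the origin. Hence $dt/dV$ and $\hat a$ have convergent expansions in real powers of $V$. Also $\gamma(\hat\zeta)=\sqrt y\,H(y)$, where $y=(V-\delta)/\hat a$ and $H$ is analytic with $H(0)=1$.

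It follows that $\gamma(\hat\zeta)|dt/dV|$ is $O(V^{-1})$ plus a finite linear combination of terms
\[
V^{p-1-1/\beta}(V-\delta)^{l+1/2},\qquad p\ge0,\quad l\in\{0,1,\dots\},\quad\kappa:=\tfrac1\beta-p-l-\tfrac12>0.
\]
The integral of such a term over $[\delta,V_0]$ is $\mathrm B(\kappa,l+\frac32)\delta^{-\kappa}+O(1)$, with $\mathrm B$ the Beta function. This proves \eqref{expansion}. The term $p=l=0$ has coefficient $C_1^{1/\beta}/\beta$, which gives \eqref{Q1}.
\end{proof}

The two examples in (d) use different mechanisms. The first is a resonant perturbation of Wigner--von Neumann type, placed beyond the turning point. The second oscillates rapidly just before the turning point.

\begin{proof}[Proof of Theorem~\ref{T3}(d) for the pointwise estimate]
Let $\max(1,\beta)<\sigma<1+\beta/2$. Take a large integer $M_1$, and put $M_{j+1}=\lceil e^{M_j}\rceil$ and $x_j=2-M_j^{-\beta}$. We set $b_n=-n^{-\beta}+q_n$, where $|q_n|\le M_j^{-\sigma}$ on $[2M_j,3M_j)$ and $q_n=0$ outside these intervals.

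Fix $j$ and write $M=M_j$, $x=x_j$. For $2M\le n\le3M$, define $\vartheta_n\asymp M^{-\beta/2}$ by $2\cos\vartheta_n=x+n^{-\beta}$, and let $\varrho_n=\tan(\vartheta_n/2)$. Introduce polar coordinates
\[
(\varrho_n^{1/2}Y_{n,1},\ \varrho_n^{-1/2}Y_{n,2})=R_n(\cos\theta_n,\sin\theta_n).
\]
In this basis the unperturbed $T_n$ is the rotation by $-\vartheta_n$. We have $\varrho_{n+1}/\varrho_n=1+O(1/M)$, and both $q_n/\varrho_n$ and $1/M$ are $o(\vartheta_n)$. Thus \eqref{kick} gives
\begin{gather*}
\theta_{n+1}=\theta_n-\vartheta_n(1+o(1)),\\
\log\frac{R_{n+1}}{R_n}=-\frac{q_n}{4\varrho_n}(\sin2\theta_n+o(1))+O(1/M).
\end{gather*}
Choose successively $q_n=-M^{-\sigma}\operatorname{sgn}\sin2\theta_n$. The angle moves monotonically in steps comparable to $M^{-\beta/2}$, and the number of its turns tends to infinity with $M$. So $|\sin2\theta_n|\ge1/2$ for at least $cM$ indices, and
\[
\log(|Y_{3M}|/|Y_{2M}|)\ge cM^{1+\beta/2-\sigma}.
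\]

We have $E_n\le x$ exactly when $n\le M$. Lemma~\ref{Lcone}, applied from $n=1$, gives $|Y_{M+1}|\ge e^{g(x)}$. On $(M,2M)$ and on $[3M,2M_{j+1})$ the coefficients are unperturbed. There $\log|Y_n|$ changes by $O(\log M)$, by \eqref{twosided} and Lemma~\ref{Lsums} for the unperturbed matrix. Beyond $2M_{j+1}$, Lemma~\ref{Lstep}(a) bounds its change by $O(\log M+M^{\beta/2}M_{j+1}^{1-\sigma})=O(\log M)$. By \eqref{fY}, for large $j$,
\[
\log f(x_j)+2g(x_j)\le-cM_j^{1+\beta/2-\sigma}.
\]
Moreover, $g(x_j)$ differs from its unperturbed value by $O(M_{j-1})=O(\log M_j)$. Hence the expansion \eqref{expansion} of the unperturbed matrix does not hold for $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(d) for the estimate in mean]
Let $\beta<\sigma<2(1+\beta)/3$. Put $n_j=j^{1/(\sigma-\beta)}$ and $V_j=n_j^{-\beta}$, so that
\[
n_{j+1}-n_j\asymp n_j^{1+\beta-\sigma},\qquad V_j-V_{j+1}\asymp n_j^{-\sigma}.
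\]
On the block of integers $n_{2j-1}\le n<n_{2j+1}$, let $b_n=-V_{2j-1}$ for odd $n$ and $b_n=-V_{2j}$ for even $n$. Then $b_n=-n^{-\beta}+O(n^{-\sigma})$.

Let $m$ be the last index of this block, put $\omega=m^{-\sigma}$, and take $x\in K_j=[2-V_{2j},2-V_{2j+1}]$. Then $E_n\le x$ for $n\le m$, and $\gamma_n(x)=0$ for $n>m$. For $n\le m$, the quantity $F_n=u_n^2-u_{n-1}^2$ satisfies the identity
\[
F_{n+1}=e^{2\gamma_n}F_n+(1+e^{2\gamma_n})(u_{n-1}-e^{-\gamma_n}u_n)^2.
\]
Put $y_n=1-u_{n-1}/u_n\in(0,1]$ and $\xi_n=1-e^{-\gamma_n}$. Since $0<F_n\le2y_nu_n^2$, the identity and \eqref{rec} give
\begin{equation}\label{gain}
\frac{F_{n+1}}{e^{2\gamma_n}F_n}\ge1+\frac{(y_n-\xi_n)^2}{2y_n},\qquad y_{n+1}=\frac{y_n+x-E_n}{1+y_n+x-E_n}.
\end{equation}

On the block, $x-E_n=O(\omega)$ and $\xi_n=\sqrt{x-E_n}+O(\omega)$. So $\xi_n$ alternates between two values $\xi'<\xi''$ with $\xi''\asymp\xi''-\xi'\asymp\sqrt\omega$. Consider two consecutive indices $n,n+1$ of the block. If $y_n\ge2\xi''$, the first ratio in \eqref{gain} is at least $1+c\sqrt\omega$. If $y_n<2\xi''$, then $y_{n+1}-y_n=O(\omega)$. In that case $|y_i-\xi_i|\ge c\sqrt\omega$ for $i=n$ or $i=n+1$, and the same bound holds at $i$.

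The block contains at least $cm^{1+\beta-\sigma}$ disjoint pairs, and all the other ratios are at least $1$. Since $F_1=1$,
\[
\log p_m(x)^2\ge\log F_{m+1}\ge2g(x)+cm^{1+\beta-3\sigma/2},\qquad x\in K_j.
\]
By \eqref{jensen} and $|K_j|\asymp\omega$, the mean of $\log f+2g$ over $K_j$ is at most $-cm^{1+\beta-3\sigma/2}+O(\log m)$. For small $\delta$, the intervals $K_j\subset I_\delta$ have total length at least $c\delta$, and $m\asymp M$ for each of them. Summing over these intervals proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Choose $k$ as in Section 2 and so large that $E_j<2$ for $j>k$. Let $t_*=(C_1/\delta)^{1/\beta}$ and
\[
S=\int_0^{t_*}(C_1t^{-\beta}-\delta)^{1/2}dt=\tfrac12Q_1\delta^{-\kappa_1}.
\]

For the upper bound, let $n$ be the largest integer for which $(n,x)$ is admissible. Then $n\sim t_*$, and dominated convergence after the rescaling $j=t_*s$ gives $G_n(x)\sim S$. The function $G_n$ increases to the right of $x$. By Proposition~\ref{Pbarrier}, $|p_n|\ge e^{(1-o(1))S}$ on $[2-\delta,2-\delta/2]$. Since $\int p_n^2\,d\mu=1$, this interval has measure at most $e^{-(2-o(1))S}$. Summing over $\delta,\delta/2,\delta/4,\dots$ gives the same bound for $\mu((2-\delta,2))$.

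For the lower bound, fix $\epsilon\in(0,1/4)$ and let $n=\lfloor(1+\epsilon)t_*\rfloor$. The zeros of $p_n$ are the eigenvalues of the restriction of $J$ to $\{1,\dots,n\}$. For finitely supported $u$ with $u_0=0$,
\[
\langle u,(x-J)u\rangle=\sum_{j\ge0}a_j|u_{j+1}-u_j|^2+\sum_{j\ge1}(x-E_j)|u_j|^2.
\]
On $[(1+\epsilon/2)t_*,n]$ we have $x-E_j\le-c_\epsilon\delta$, and $t_*^2\delta\to\infty$. For small $\delta$, the form is therefore negative on the span of $k+3$ tent functions of width comparable to $t_*$, with separated supports in that interval. So $p_n$ has at least $k+3$ zeros above $x$. On the other hand, $E_j<x+3\epsilon\delta$ for $k<j\le n$. By the min-max principle, at most $k$ zeros lie in $[x+3\epsilon\delta,\infty)$.

Hence $(x,x+3\epsilon\delta)$ contains three consecutive zeros $\xi_-<\xi<\xi_+$. The Chebyshev--Markov--Stieltjes inequalities \cite[Theorem 3.41.1]{Sz} give
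\begin{equation}\label{CMS}
\mu([\xi_-,\xi_+])\ge\Bigl(\sum_{j<n}p_j(\xi)^2\Bigr)^{-1}.
\end{equation}
To bound $u_j=p_{j-1}(\xi)$, put
\[
\varrho_j^2=((1+\epsilon)C_1j^{-\beta}-\delta)_++3\epsilon\delta,\qquad Z_j=\varrho_j|u_j|+a_{j-1}|u_j-u_{j-1}|.
\]
The sequence $\varrho_j>0$ is nonincreasing, and $|\xi-E_j|\le\varrho_j^2$ for $j\ge j_0(\epsilon)$. If $j_0$ is large and $\delta$ is small, \eqref{div} gives $Z_{j+1}\le(1+(1+\epsilon)\varrho_j)Z_j$ for $j\ge j_0$. Thus, for $j\le n$,
\[
\log|u_j|\le(1+\epsilon)\sum_{i\le n}\varrho_i+O_\epsilon(|\log\delta|)\le(1+C\sqrt\epsilon)S.
\]
By \eqref{CMS}, $\log\mu((x,2))\ge-(2+C\sqrt\epsilon)S$ for small $\delta$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\section{Verblunsky coefficients of either sign}

We use the reduction of \cite[Section 4]{L}, attributed there to Simon. Sieving followed by the Szeg\H o mapping sends the measure with real Verblunsky coefficients $\alpha_n$ to the measure on $[-2,2]$ with Jacobi parameters
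\[
a_n^2=(1-\alpha_{n-2})(1+\alpha_{n-1}),\qquad b_n=0,
\]
where $\alpha_{-1}=-1$. The densities are related by
\begin{equation}\label{szego}
W(\theta)=2\pi|\sin(\theta/2)|\,f(2\cos(\theta/2)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T5}]
Since $\alpha_{n-1}-\alpha_{n-2}=O(n^{-1-\tau_1})$,
\[
a_n^2=1-\Bigl(\sum_{j=1}^rD_jn^{-\tau_j}\Bigr)^2+O(n^{-1-\tau_1}).
\]
Expanding the square root gives parameters of the form \eqref{powers}, \eqref{rough}, with $\beta=2\tau_1$, $C_1=D_1^2$ and $\sigma=1+\tau_1=1+\beta/2$. This is the endpoint case of Theorem~\ref{T3}(c), which applies whether or not there is a mass point at the edge. Substitute
\[
\delta=2-2\cos(\theta/2)=(\theta/2)^2(1+O(\theta^2))
\]
in \eqref{expansion}. The last factor is analytic in $\theta$, so each $\delta^{-\kappa_i}$ is a finite linear combination of negative powers of $|\theta|$ plus $O(1)$. The theorem follows from \eqref{szego} and \eqref{Q1}.
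\end{proof}

\end{document}
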